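\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}[1]{\|#1\|_{\R/\Z}}
\DeclareMathOperator{\Tr}{Tr}

\title[Asymptotics of almost Mathieu eigenfunctions]
{A short proof of the universal asymptotics of almost Mathieu eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jitomirskaya and Liu that describes,
up to subexponential factors, the eigenfunctions and transfer matrices of the
almost Mathieu operator for $|\lambda|>e^{\beta(\alpha)}$ and
$\alpha$-Diophantine phases. At a resonant scale $q_n$ we sample the solutions
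along an arithmetic progression of step $q_n$. The samples satisfy, up to
factors $1+o(1)$, the equation of a lattice particle in a strong constant
field. The upper and lower bounds, both for eigenfunctions and for transfer
matrices, are read off from this one recurrence.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Azbel \cite{Az} and Hofstadter \cite{Hof}, the states of a
lattice electron in a magnetic field have been expected to reflect the continued
fraction of the flux. Jitomirskaya and Liu \cite{JL18} turned this into a
theorem about localized states. They found two explicit functions $f$ and $g$,
independent of the energy and the phase, that give the size of the
eigenfunctions and of the transfer matrices. The purpose of this paper is to
prove their theorem, in full, by a much shorter argument.

The model is the almost Mathieu operator on $\ell^2(\Z)$,
\begin{equation*}
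(H_{\lambda,\alpha,\theta}u)(y)=u(y+1)+u(y-1)+2\lambda\cos2\pi(\theta+y\alpha)\,u(y).
\end{equation*}
The frequency $\alpha$ is irrational, with convergents $p_n/q_n$, and
\begin{equation*}
\beta=\beta(\alpha)=\limsup_{n\to\infty}\frac{\ln q_{n+1}}{q_n}.
\end{equation*}
Write $\tn{x}=\operatorname{dist}(x,\Z)$. The phase $\theta$ is called
$\alpha$-Diophantine if, for some $\kappa,\nu>0$,
\begin{equation}\label{DC}
\tn{2\theta+m\alpha}>\kappa|m|^{-\nu}\qquad\text{for all }m\in\Z\setminus\{0\}.
\end{equation}

Localization for Diophantine $\alpha$ and $|\lambda|>1$ is due to Jitomirskaya
\cite{J99}. For $\beta>0$ it was obtained by Avila and Jitomirskaya \cite{AJ}
when $|\lambda|>e^{16\beta/9}$, and by Liu and Yuan \cite{LY} when
$|\lambda|>e^{3\beta/2}$. The sharp range $|\lambda|>e^\beta$ was reached by
Avila, You and Zhou \cite{AYZ} for almost every phase, and in \cite{JL18} under
\eqref{DC}. Han \cite{Han} extended sharp localization to even analytic
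potentials at energies of acceleration one. Very recently Jitomirskaya and Liu
\cite{JL26} and He, Wang and You \cite{HWY} located the transition for every
phase. The main results of these later papers concern the spectral type and
upper bounds on eigenfunctions. For the two-sided estimates we know of no
proof other than the original one.

That proof has four stages. Nonresonant sites are treated by Lagrange
interpolation at auxiliary smaller scales and an iterated block expansion. A
second interpolation and a bootstrap give the upper bounds at resonant sites. A
Gordon-type induction gives the lower bounds. Finally, the transfer matrices
are estimated with the help of inequalities of Last and Simon \cite{LS}.

Here we distinguish only two cases. Let $q_n\le 2k<q_{n+1}$. If $q_{n+1}/k$ is
subexponential in $q_n$, one interpolation at consecutive points and a maximum
principle give decay at the Lyapunov rate. If $q_{n+1}/k$ is exponentially
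large, we use no interpolation. Instead we find a site $a$ near the origin such
that, for \emph{every} solution $\varphi$, the numbers $w_j=\varphi(a+jq_n)$
satisfy
\begin{equation}\label{stark}
(1+o(1))\,w_{j-1}+(1+o(1))\,w_{j+1}=jF\,w_j,\qquad
|F|=\frac{|\lambda|^{q_n}}{q_{n+1}}\,e^{o(q_n)}.
\end{equation}
This is the equation of the Wannier--Stark ladder (see \cite{GKK}), and the
hypothesis $|\lambda|>e^\beta$ says that the field $F$ is exponentially strong.
So one solution behaves like $F^{-j}/j!$ and another like $(j-1)!\,F^{j-1}$.
The first produces $f$ and the second produces $g$. Since \eqref{stark} is an
equality, the lower bounds come together with the upper bounds.

Several ingredients are borrowed. The interpolation argument goes back to
\cite{J94,J99}, and the estimate in the Appendix is a variant of estimates in
\cite{J99,AJ,JL26,HWY}. Maximizing against an exponential weight is a standard
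way to prove decay. Formula \eqref{chambers} is an approximate form of
Chambers' formula \cite{Ch}. The trace of the $q_n$-step transfer matrix was
used to prove localization at Liouville scales by Han \cite{Han}, following an
idea of Avila \cite{Av}. Formula \eqref{dtrace} is the analogue, for the phase,
of a familiar expression for the energy derivative of a discriminant; see
\cite{Last}. The closest relative of Lemma \ref{Lbox} is
\cite[Lemma 5.4]{JL26}, a lower bound for the determinant on $[1,q_n-1]$, which
is proved there by interpolation and an idea from \cite{Liu}. The computation
with $2q_n\theta$ in Lemma \ref{Ltrace} also appears in
\cite[Section 3.1]{JL26}. The observation that growth along the resonances
persists once it starts is taken from \cite[Section 4]{JL18}. What appears to be
new is the recurrence \eqref{stark}, with its derivation from the derivative of
the trace, and its use for all four bounds at once.

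Apart from classical facts, we quote only the value of the Lyapunov exponent on
the spectrum \cite{BJ} and Furman's uniform upper bound \cite{Fur}. Both are
also inputs to \cite{JL18}.

\section{Main results}

For an energy $E$, define the transfer matrices by
\begin{equation*}
A(x)=\begin{pmatrix}E-2\lambda\cos2\pi x&-1\\1&0\end{pmatrix},\qquad
A_m(x)=A(x+(m-1)\alpha)\cdots A(x+\alpha)A(x)
\end{equation*}
for $m\ge1$, and by $A_0=\mathrm{Id}$ and $A_{-m}(x)=A_m(x-m\alpha)^{-1}$.

We recall the functions $f$ and $g$. Put
\begin{equation*}
\bar r^{\,n}_0=1,\qquad
\bar r^{\,n}_j=\Big(\frac{q_{n+1}}{j\,|\lambda|^{q_n}}\Big)^{j}\quad(j\ge1).
\end{equation*}
For $q_n/2\le k<q_{n+1}/2$ and $\ell=\lfloor k/q_n\rfloor$, let
\begin{align}
f(k)&=|\lambda|^{-(k-\ell q_n)}\,\bar r^{\,n}_\ell
      +|\lambda|^{-((\ell+1)q_n-k)}\,\bar r^{\,n}_{\ell+1},\label{f}\\[1ex]
g(k)&=\begin{cases}
|\lambda|^{-(k-\ell q_n)}\dfrac{q_{n+1}}{\bar r^{\,n}_\ell}
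      +|\lambda|^{-((\ell+1)q_n-k)}\dfrac{q_{n+1}}{\bar r^{\,n}_{\ell+1}},&\ell\ge1,\\[2ex]
|\lambda|^k,&\ell=0.\end{cases}\label{g}
\end{align}
When $q_{n+1}^{8/9}<q_n/2$ and $k\le q_n$, these values are replaced in
\cite{JL18} by $|\lambda|^{-k}$ and $|\lambda|^k$. Our proof covers both
conventions.

A (normalized) generalized eigenfunction is a solution of
$H_{\lambda,\alpha,\theta}\phi=E\phi$ such that
\begin{equation}\label{shnol}
\|U(0)\|=1,\qquad |\phi(y)|\le\hat C(1+|y|),\qquad\text{where }
U(y)=\begin{pmatrix}\phi(y)\\ \phi(y-1)\end{pmatrix}.
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{JL18}}]\label{main}
Assume $|\lambda|>e^{\beta(\alpha)}$. For all $\varepsilon,\kappa,\nu,\hat C>0$
there is $K=K(\lambda,\alpha,\hat C,\varepsilon,\kappa,\nu)$ with the following
property. If $\theta$ satisfies \eqref{DC} and $\phi$ is a solution of
$H_{\lambda,\alpha,\theta}\phi=E\phi$ satisfying \eqref{shnol}, then for
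$|k|\ge K$
\begin{gather}
f(|k|)e^{-\varepsilon|k|}\le\|U(k)\|\le f(|k|)e^{\varepsilon|k|},\label{mainf}\\
g(|k|)e^{-\varepsilon|k|}\le\|A_k(\theta)\|\le g(|k|)e^{\varepsilon|k|}.\label{maing}
\end{gather}
\end{theorem}

As in \cite{JL18}, sharp localization follows at once.

\begin{corollary}\label{cor}
If $|\lambda|>e^{\beta(\alpha)}$ and $\theta$ is $\alpha$-Diophantine, then
$H_{\lambda,\alpha,\theta}$ has pure point spectrum, and each eigenfunction
satisfies $\limsup_{|k|\to\infty}|k|^{-1}\ln\|U(k)\|=\beta-\ln|\lambda|$.
\end{corollary}

We do not revisit the further results of \cite{JL18} on local maxima.

Section \ref{Sprel} fixes the notation and defines the two cases. The
nonresonant case is treated in Section \ref{Snon}, with one estimate on products
of sines left to the Appendix. We derive \eqref{stark} in Section \ref{Sres}
and solve it in Section \ref{Sproof}, which completes the proof of Theorem
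\ref{main}. Corollary \ref{cor} is proved in Section \ref{Scor}.

\section{Preliminaries}\label{Sprel}

Replacing $(\lambda,\theta)$ by $(-\lambda,\theta+\frac12)$ changes neither the
operator nor \eqref{DC}, so we take $\lambda>e^\beta$. We will use the standard
bounds
\begin{equation}\label{cf}
\frac1{2q_{n+1}}\le|q_n\alpha-p_n|\le\frac1{q_{n+1}},\qquad
\tn{m\alpha}\ge\frac1{2q_n}\quad\text{for }0<|m|<q_n .
\end{equation}

The spectrum $\Sigma$ of $H_{\lambda,\alpha,\theta}$ is compact and independent
of $\theta$. By Shnol's theorem \cite{Ber}, the energies that admit a
generalized eigenfunction lie in $\Sigma$ and carry the spectral measures.
Bourgain and Jitomirskaya \cite{BJ} proved that for $\lambda>1$ and irrational
$\alpha$
\begin{equation*}
L(E):=\lim_{m\to\infty}\frac1m\int_0^1\ln\|A_m(x)\|\,dx=\ln\lambda
\qquad\text{for all }E\in\Sigma .
\end{equation*}
Furman's theorem \cite{Fur}, valid for any continuous cocycle over an irrational
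rotation, gives $\frac1m\sup_x\ln\|A_m(x)\|\to L(E)$. So, given $\eta>0$, each
$E\in\Sigma$ has an $m\geq1$ with $\sup_x\|A_m(x)\|<(e^\eta\lambda)^m$, and this
inequality persists for nearby energies. By compactness of $\Sigma$,
submultiplicativity, and the identity $\|B^{-1}\|=\|B\|$ in $SL(2,\R)$,
\begin{equation}\label{upper}
\|A_m(x)\|\le C(\eta,\lambda,\alpha)\,(e^{\eta}\lambda)^{|m|}
\qquad\text{for all }m\in\Z,\ x\in\R,\ E\in\Sigma .
\end{equation}

It is enough to consider $k>0$. Indeed, $\phi(-\,\cdot)$ solves the equation
with phase $-\theta$, which also satisfies \eqref{DC}. This reflection changes
$\|U(0)\|$ by a bounded factor, and it exchanges the norms at $k$ and $-k$ in
\eqref{mainf} and \eqref{maing} up to bounded factors. The bounds depend only on
$\lambda$.

\subsection*{Notation and the two cases}
Fix $\lambda,\alpha,\hat C,\kappa,\nu$, and take any sequence of quadruples
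$(\theta,E,\phi,k)$ as in Theorem \ref{main} with $k\to+\infty$. We will find a
subsequence along which
\begin{equation}\label{goal}
\|U(k)\|=f(k)e^{o(k)},\qquad \|A_k(\theta)\|=g(k)e^{o(k)}.
\end{equation}
This proves the theorem, including the uniformity of $K$, because a sequence of
counterexamples for a fixed $\varepsilon$ has no such subsequence.

From now on all limits are taken along the sequence, and all statements are
meant for its sufficiently late terms. Define $n$, $q$ and $\ell$ by
\begin{equation*}
q=q_n\le2k<q_{n+1},\qquad \ell=\lfloor k/q\rfloor .
\end{equation*}
Then $q\to\infty$. After passing to a subsequence we are in one of two cases:
\begin{description}
\item[Nonresonant case] $q_{n+1}/k=e^{o(q)}$.
\item[Resonant case] $q_{n+1}/k\ge e^{cq}$ for a fixed $c>0$.
\end{description}

Let $h$ stand for $k$ or $q$. We write $X\lesssim_hY$, or $X=O_h(Y)$, if
$|X|\le e^{o(h)}|Y|$, and $X\approx_hY$ if $X\lesssim_hY\lesssim_hX$. Error terms
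are always uniform in the remaining variables (phases, sites, indices and
solutions) within the stated ranges. Since $q\le 2k$, the relation $\lesssim_q$
implies $\lesssim_k$.

For any solution $\varphi$ of $H_{\lambda,\alpha,\theta}\varphi=E\varphi$, put
$\Phi(y)=(\varphi(y),\varphi(y-1))^T$. Then
$\Phi(z)=A_{z-y}(\theta+y\alpha)\Phi(y)$, and \eqref{upper} gives
\begin{equation}\label{lip}
\|A_m(x)\|\lesssim_h\lambda^{|m|},\qquad
\|\Phi(z)\|\lesssim_h\lambda^{|z-y|}\|\Phi(y)\|
\qquad\text{for }m,\,z-y=O(h).
\end{equation}

\subsection*{Green's formula}
Let $Q_m(x)$ be the determinant of $E-H_{\lambda,\alpha,x}$ restricted to
$[1,m-1]$, with $Q_0=0$ and $Q_1=1$. In terms of matrix entries,
\begin{equation}\label{entries}
Q_m(x)=[A_{m-1}(x+\alpha)]_{11}=-[A_m(x)]_{12}\qquad(m\ge1).
\end{equation}
For $y\le z$ put $S(y,z)=Q_{z-y}(\theta+y\alpha)$. This is the value at $z$ of
the solution that equals $0$ at $y$ and $1$ at $y+1$. Every solution satisfies
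\begin{equation}\label{green}
S(z_1,z_2)\varphi(y)=S(y,z_2)\varphi(z_1)+S(z_1,y)\varphi(z_2),
\qquad z_1\le y\le z_2 .
\end{equation}
To see this, write $S(y,z)=\varphi_1(y)\varphi_2(z)-\varphi_2(y)\varphi_1(z)$
for two solutions of Wronskian one. Then expand the vanishing determinant formed
by the values of $\varphi,\varphi_1,\varphi_2$ at $z_1,y,z_2$.

\begin{lemma}\label{Lgreen}
Suppose that $0<z_2-z_1=O(h)$ and $S(z_1,z_2)\gtrsim_h\lambda^{z_2-z_1}$. Then
for every solution $\varphi$ and every $y\in[z_1,z_2]$,
\begin{equation*}
\|\Phi(y)\|\approx_h\lambda^{-|y-z_1|}|\varphi(z_1)|+\lambda^{-|y-z_2|}|\varphi(z_2)|.
\end{equation*}
\end{lemma}

\begin{proof}
The lower bound is \eqref{lip}. For the upper bound we may assume $y>z_1$, since
$\|\Phi(z_1)\|$ and $\|\Phi(z_1+1)\|$ are comparable. Apply \eqref{green} at $y$
and $y-1$, and bound the coefficients on the right by \eqref{entries} and
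\eqref{lip}.
\end{proof}

\section{Localization in the nonresonant case}\label{Snon}

In this section $q_{n+1}/k=e^{o(q)}$. In particular $q_{n+1}\approx_k1$.

\begin{lemma}\label{Llagrange}
For each $1\le N\le k$ there is $0\le j<2N$ such that
$S(j-N,j+N)\gtrsim_k\lambda^{2N}$.
\end{lemma}

\begin{proof}
The function $Q_{2N}(x-N\alpha)$ is the determinant of $E-H_{\lambda,\alpha,x}$
on the symmetric interval $[-N+1,N-1]$, so it is even in $x$. Hence it equals
$R(2\cos2\pi x)$, where $R$ is a polynomial of degree $2N-1$ with leading
coefficient $(-\lambda)^{2N-1}$. Take the nodes $v_i=2\cos2\pi(\theta+i\alpha)$,
$0\le i<2N$. Then $R(v_j)=S(j-N,j+N)$ and
\begin{equation*}
|v_j-v_i|=|2\sin\pi(i-j)\alpha|\,|2\sin\pi(2\theta+(i+j)\alpha)|.
\end{equation*}
For $i\ne j$ we have $0<|i-j|<q_{n+1}$ and $0<i+j<4k$, so both factors are
$\gtrsim_k1$ by \eqref{cf} and \eqref{DC}. Lemma \ref{Lsine}, with $x=-j\alpha$
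and with $x=2\theta+j\alpha$, gives $\prod_{i\ne j}|v_j-v_i|\gtrsim_k1$. The claim
now follows from Lagrange's formula for the leading coefficient,
\begin{equation*}
(-\lambda)^{2N-1}=\sum_{j=0}^{2N-1}\frac{R(v_j)}{\prod_{i\ne j}(v_j-v_i)}.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{Tnon}
In the nonresonant case, $\|U(k)\|\approx_k\lambda^{-k}$ and
$\|A_k(\theta)\|\approx_k\lambda^k$.
\end{theorem}

\begin{proof}
Since $\|U(k)\|^{-1}\le\|A_k(\theta)\|\lesssim_k\lambda^k$, we only need to show
$\|U(k)\|\lesssim_k\lambda^{-k}$. Fix $0<\eta<\min\{\ln\lambda,\frac16\}$, and put
$\gamma=\ln\lambda-\eta$, $d=\lfloor\eta k\rfloor$ and $k'=k-2d$. By
\eqref{shnol}, the function $y\mapsto e^{-\gamma|y-k'|}\|U(y)\|$ attains its
maximum over $\Z$ at some site $m$. Then
\begin{equation}\label{peak}
\|U(z)\|\le e^{\gamma|z-m|}\|U(m)\|\qquad\text{for all }z\in\Z.
\end{equation}
Comparison with $y=0$ gives
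$e^{\gamma(|m-k'|-k')}\le\|U(m)\|\le3\hat C(1+|m|)$, and so $|m-k'|\le k'+o(k)$.

We claim that $m<4d$. Suppose not, and take $j$ from Lemma \ref{Llagrange} with
$N=\lceil m/2\rceil+d\le k$. Let $y=0$ if $j\le m/2$, and $y=m$ otherwise. Since
$0\le j\le m+2d\le 3m/2$, we have $|y-j|\le m/2\le N-d$. Thus $y$ lies in
$[j-N,j+N]$, at distance at least $d$ from both endpoints. At each endpoint $z$,
\begin{equation*}
|\phi(z)|\lesssim_ke^{\gamma|z-y|}\|U(y)\|,
\end{equation*}
by \eqref{shnol} if $y=0$ and by \eqref{peak} if $y=m$. Lemma \ref{Lgreen} now
gives $\|U(y)\|\lesssim_ke^{-\eta d}\|U(y)\|$. This is impossible, as $U(y)\ne0$.

Hence $k'-m\ge k-6d$. By \eqref{lip}, the choice of $m$, and \eqref{shnol},
\begin{equation*}
\|U(k)\|\lesssim_k\lambda^{2d}\|U(k')\|
\le\lambda^{2d}e^{-\gamma(k-6d)}\|U(m)\|
\lesssim_k\lambda^{-k}e^{(1+8\ln\lambda)\eta k}.
\end{equation*}
Since $\eta$ can be taken arbitrarily small, the theorem follows.
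\end{proof}

\section{A three-term recurrence in the resonant case}\label{Sres}

In this section $q_{n+1}/k\ge e^{cq}$. Put $\omega=q\alpha-p_n$, so that a shift
by $q$ sites moves the phase by $\omega$. By \eqref{cf} and $\lambda>e^\beta$,
after decreasing $c$ we have
\begin{equation}\label{res}
k|\omega|\le e^{-cq},\qquad \lambda^q|\omega|\ge e^{cq}.
\end{equation}
A trigonometric polynomial $T$ of degree at most $2q$ satisfies Bernstein's
inequality $\sup|T'|\le4\pi q\sup|T|$. So a bound $T(x)=O_q(Y)$ that holds for
all $x$ also holds for $T'$ and $T''$. In particular, by \eqref{lip},
\begin{equation}\label{shift}
\|A_m(x+u)-A_m(x)\|\lesssim_q|u|\lambda^m\qquad(0\le m\le2q).
\end{equation}
Our starting point is that the trace $t(x)=\Tr A_q(x)$ has a large derivative
along the orbit of $\theta$.

\begin{lemma}\label{Ltrace}
For $|m|\le2q$ we have $t'(\theta+m\alpha)\approx_q\lambda^q$.
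\end{lemma}

\begin{proof}
By cyclicity of the trace,
\begin{equation*}
t(x+\alpha)-t(x)=\Tr\big[(A(x+\omega)-A(x))A_{q-1}(x+\alpha)\big]=O_q(\omega\lambda^q).
\end{equation*}
The $r$-th Fourier coefficient of the left side has modulus
$|2\sin\pi r\alpha|\,|\hat t(r)|$. So \eqref{cf} gives
$\hat t(r)=O_q(\omega\lambda^q)$ for $0<|r|<q$. Moreover $t$ has degree $q$, and
its modes $\pm q$ are those of $\prod_{i=0}^{q-1}(-2\lambda\cos2\pi(x+i\alpha))$.
Therefore
\begin{equation}\label{chambers}
t(x)=\hat t(0)+2(-\lambda)^q\cos\pi\big(2qx+q(q-1)\alpha\big)+O_q(\omega\lambda^q).
\end{equation}
Differentiating, we obtain
\begin{equation*}
|t'(\theta+m\alpha)|
=4\pi q\lambda^q\big|\sin\pi\big(2q\theta+(2m+q-1)\omega\big)\big|+O_q(\omega\lambda^q).
\end{equation*}
Since $|\omega|\le e^{-cq}$, it remains to show that $\tn{2q\theta}\gtrsim_q1$.
Let $r$ be an integer nearest to $2q\theta$, and choose $1\le i\le q$ with
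$ip_n\equiv-r\pmod q$. Then $2\theta+i\alpha\equiv(2q\theta-r+i\omega)/q\pmod1$.
By \eqref{DC}, $\kappa q^{-\nu}\le\tn{2q\theta}/q+|\omega|$, which gives the
required bound.
\end{proof}

Next we find the progression along which the solutions will be sampled.

\begin{lemma}\label{Lbox}
There is an integer $a=o(q)$ such that, with $y_j=a+jq$ and $b_j=S(y_j,y_{j+1})$,
\begin{equation*}
\phi(a)\approx_q1,\qquad b_0\approx_q\lambda^q,\qquad
b_j=(1+o(1))\,b_0\quad\text{for }|j|\le k.
\end{equation*}
In particular, Lemma \ref{Lgreen} applies with $h=q$ to each interval
$[y_j,y_{j+1}]$, $|j|\le k$.
\end{lemma}

\begin{proof}
The only nonzero entry of $A'(x)$ is $[A'(x)]_{11}=4\pi\lambda\sin2\pi x$. By the
product rule and cyclicity,
\begin{equation*}
t'(x)=4\pi\lambda\sum_{i=0}^{q-1}\sin2\pi(x+i\alpha)\,
\big[A_i(x)A_{q-1-i}(x+(i+1)\alpha)\big]_{11}.
\end{equation*}
If we replace $A_i(x)$ by $A_i(x+\omega)=A_i(x+q\alpha)$, the matrix product
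becomes $A_{q-1}(x+(i+1)\alpha)$. So by \eqref{shift} and \eqref{entries},
\begin{equation}\label{dtrace}
t'(x)=4\pi\lambda\sum_{i=0}^{q-1}\sin2\pi(x+i\alpha)\,Q_q(x+i\alpha)+O_q(\omega\lambda^q).
\end{equation}
Take $x=\theta$. By Lemma \ref{Ltrace}, $Q_q(\theta+a\alpha)\approx_q\lambda^q$
for some $0\le a<q$. By \eqref{shift} and \eqref{res}, changing the argument of
$Q_q$ by at most $k|\omega|$ changes its value by $O_q(e^{-cq}\lambda^q)$. We may
therefore replace $a$ by $a-q$ if necessary, so that $|a|\le q/2$. For the same
reason $b_j=Q_q(\theta+a\alpha+j\omega)$ has the stated properties.

Now apply Lemma \ref{Lgreen} to $\phi$ at $0$, on whichever of $[a-q,a]$ and
$[a,a+q]$ contains $0$. By \eqref{shnol}, $\phi\lesssim_q1$ at both endpoints, so
\begin{equation*}
1=\|U(0)\|\lesssim_q\lambda^{-|a|}|\phi(a)|+\lambda^{-q/2}.
\end{equation*}
Thus $\lambda^{|a|}\lesssim_q\phi(a)\lesssim_q1$, which gives $a=o(q)$ and
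$\phi(a)\approx_q1$.
\end{proof}

\begin{theorem}\label{Trec}
There is a number $F\approx_q\lambda^q/q_{n+1}$, with $|F|\ge e^{cq/2}$, such that
every solution $\varphi$ satisfies
\begin{equation}\label{rec}
(1+o(1))\,\varphi(y_{j-1})+(1+o(1))\,\varphi(y_{j+1})=jF\varphi(y_j),
\qquad1\le j\le k.
\end{equation}
\end{theorem}

\begin{proof}
Let $\xi=\theta+(a-q)\alpha$. Formula \eqref{green} at $y_{j-1},y_j,y_{j+1}$ reads
\begin{equation}\label{exact}
b_j\varphi(y_{j-1})+b_{j-1}\varphi(y_{j+1})=Q_{2q}(\xi+j\omega)\,\varphi(y_j).
\end{equation}
We will linearize $Q_{2q}$ at $\xi$. To bound its value there, take $j=0$ and
$\varphi=\phi$ in \eqref{exact}. Lemma \ref{Lbox}, \eqref{shnol} and \eqref{res} give
\begin{equation}\label{value}
Q_{2q}(\xi)\lesssim_q\lambda^q\le e^{-cq}|\omega|\lambda^{2q}.
\end{equation}
To find its derivative, note that by \eqref{shift} and the Cayley--Hamilton theorem
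\begin{equation*}
A_{2q}(x)=A_q(x+\omega)A_q(x)=t(x)A_q(x)-\mathrm{Id}+O_q(\omega\lambda^{2q}).
\end{equation*}
The upper right entries give, for all $x$,
\begin{equation}\label{CH}
Q_{2q}(x)=t(x)Q_q(x)+O_q(\omega\lambda^{2q}).
\end{equation}
Since $Q_q(\xi)=b_{-1}\approx_q\lambda^q$, it follows from \eqref{value} and
\eqref{CH} that $t(\xi)=O_q(\omega\lambda^q)$. Hence
$t(\xi)Q_q'(\xi)=O_q(\omega\lambda^{2q})$. Differentiating \eqref{CH} and using
Lemma \ref{Ltrace}, we get
\begin{equation}\label{slope}
Q_{2q}'(\xi)=t'(\xi)\,b_{-1}+O_q(\omega\lambda^{2q})\approx_q\lambda^{2q}.
\end{equation}
For $1\le j\le k$ we have $j|\omega|\le e^{-cq}$. So Taylor's formula, together
with \eqref{value} and \eqref{slope}, yields
\begin{equation*}
Q_{2q}(\xi+j\omega)=Q_{2q}(\xi)+j\omega Q_{2q}'(\xi)+O_q(j^2\omega^2\lambda^{2q})
=(1+o(1))\,j\omega Q_{2q}'(\xi).
\end{equation*}
Substituting this in \eqref{exact} gives \eqref{rec} with
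$F=\omega Q_{2q}'(\xi)/b_0\approx_q\omega\lambda^q$. The bounds on $F$ follow from
\eqref{cf} and \eqref{res}.
\end{proof}

\section{Decaying and growing solutions. Proof of Theorem \ref{main}}\label{Sproof}

In the resonant case, let $\psi$ be the solution with $\psi(a)=0$ and
$\psi(a+1)=1$, and put $\Psi(y)=(\psi(y),\psi(y-1))^T$.

\begin{theorem}\label{Tsol}
In the resonant case,
\begin{equation*}
\phi(y_j)\approx_k\bar r^{\,n}_j\quad(0\le j\le\ell+1),\qquad
\psi(y_j)\approx_k\frac{q_{n+1}}{\bar r^{\,n}_j}\quad(1\le j\le\ell+1).
\end{equation*}
\end{theorem}

\begin{proof}
Note that $\ell+2\le5k/q=o(k)$. For a solution $\varphi$, let
$w_j=|\varphi(y_j)|$. Since $|F|\to\infty$, the recurrence \eqref{rec} shows that
for $1\le j\le k$
\begin{align}
w_{j-1}\le w_j\quad&\Longrightarrow\quad w_{j+1}=(1+o(1))\,j|F|\,w_j,\label{fw}\\
w_{j+1}\le w_j\quad&\Longrightarrow\quad w_{j-1}=(1+o(1))\,j|F|\,w_j.\label{bw}
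\end{align}
The conclusion of \eqref{fw} implies $w_j\le w_{j+1}$. So once \eqref{fw} applies
at some index, it applies at all later indices up to $k$.

For $\varphi=\psi$ it applies at $j=1$, because $\psi(y_0)=0$. As $\psi(y_1)=b_0$,
we get
\begin{equation}\label{psi}
|\psi(y_j)|=(1+o(1))^j\,|b_0|\,(j-1)!\,|F|^{j-1},\qquad1\le j\le\ell+1.
\end{equation}

For $\varphi=\phi$, suppose that $w_{j-1}\le w_j$ for some $1\le j\le\ell+2$.
Lemma \ref{Lgreen} on $[y_{j-1},y_j]$ gives $w_j\gtrsim_q\|U(y_j)\|$, and
$\|U(y_j)\|\ge e^{-O(k)}$ because $y_j=O(k)$. Iterating \eqref{fw}, we find
\begin{equation*}
w_k\ge(|F|/2)^{k-j}w_j\ge e^{cqk/4-O(k)}.
\end{equation*}
This contradicts the bound $w_k=O(kq)$ from \eqref{shnol}. Hence
$w_0>w_1>\dots>w_{\ell+2}$, and \eqref{bw} gives
\begin{equation}\label{phi}
|\phi(y_j)|=(1+o(1))^j\,\frac{|\phi(a)|}{j!\,|F|^j},\qquad0\le j\le\ell+1.
\end{equation}

For $j\le\ell+1$, a product of $j$ factors $e^{o(q)}$ is $e^{o(k)}$. Thus
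$|F|^j\approx_k(\lambda^q/q_{n+1})^j$. Also $e^{-j}j^j\le j!\le j^j$, so
$j!\,|F|^j\approx_k1/\bar r^{\,n}_j$. Since $\phi(a)\approx_k1$ and
$b_0/(jF)\approx_kq_{n+1}$ for $j\geq1$, the theorem follows from \eqref{psi} and
\eqref{phi}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We have to verify \eqref{goal}.

\emph{Resonant case.} Here $q_{n+1}^{8/9}\ge q/2$, so $f$ and $g$ are given by
\eqref{f} and \eqref{g} in either convention. The site $k+a$ lies in
$[y_\ell,y_{\ell+1}]$, at distances $k-\ell q$ and $(\ell+1)q-k$ from the
endpoints. Lemma \ref{Lgreen} and Theorem \ref{Tsol} give
$\|U(k+a)\|\approx_kf(k)$ and $\|\Psi(k+a)\|\approx_kg(k)$. (For $\ell=0$, use
$\psi(y_0)=0$ and $q_{n+1}/\bar r^{\,n}_1=\lambda^q$.) Since $a=o(q)$,
\begin{equation*}
\|U(k)\|\approx_kf(k),\qquad\|\Psi(k)\|\approx_kg(k).
\end{equation*}
Let $M(y)$ be the matrix with columns $U(y)$ and $\Psi(y)$, so that
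$M(k)=A_k(\theta)M(0)$. Its determinant is the constant $-\phi(a)\approx_k1$, and
$\|M(0)\|\lesssim_k1$ because $a=o(q)$. Hence $\|M(0)^{-1}\|\lesssim_k1$ as well,
and
\begin{equation*}
\|A_k(\theta)\|\approx_k\|M(k)\|\approx_k\|U(k)\|+\|\Psi(k)\|.
\end{equation*}
Finally, $\|U(k)\|\lesssim_k1$ by \eqref{shnol}, and so
$\|\Psi(k)\|\ge|\phi(a)|/\|U(k)\|\gtrsim_k1$. Therefore
$\|A_k(\theta)\|\approx_k\|\Psi(k)\|\approx_kg(k)$.

\emph{Nonresonant case.} By Theorem \ref{Tnon}, for either convention it suffices
to check that \eqref{f} and \eqref{g} give $f(k)\approx_k\lambda^{-k}$ and
$g(k)\approx_k\lambda^k$. If $j\in\{\ell,\ell+1\}$ and $j\ge1$, then
$k/(2q)\le j\le3k/q$, so
\begin{equation*}
j\ln\frac{q_{n+1}}j=j\Big(\ln\frac{q_{n+1}}k+\ln q+O(1)\Big)=o(k).
\end{equation*}
Thus $\bar r^{\,n}_j\approx_k\lambda^{-jq}$, and this is also true for $j=0$.
Recall that $q_{n+1}\approx_k1$. We obtain
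$f(k)\approx_k\lambda^{-k}+\lambda^{k-2(\ell+1)q}\approx_k\lambda^{-k}$ and, for
$\ell\ge1$, $g(k)\approx_k\lambda^{2\ell q-k}+\lambda^k\approx_k\lambda^k$. For
$\ell=0$, $g(k)=\lambda^k$ by definition.
\end{proof}

\section{Proof of the corollary}\label{Scor}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Let $0<\gamma<\ln\lambda-\beta$. For large $n$ and all $j$ we have
$\bar r^{\,n}_j\le e^{-\gamma jq_n}$, so $f(k)\le2e^{-\gamma k}$ for large $k$. By
\eqref{mainf}, every generalized eigenfunction satisfies
$\limsup|k|^{-1}\ln\|U(k)\|\le\beta-\ln\lambda<0$. The spectrum is then pure point
by Shnol's theorem. If $\beta=0$, the opposite inequality follows from
\eqref{upper}. If $\beta>0$, it follows from \eqref{mainf} and the bound
$f(q_n)\ge q_{n+1}\lambda^{-q_n}$, along a subsequence on which
$q_n^{-1}\ln q_{n+1}\to\beta$.
\end{proof}

\appendix
\section{Products of sines}

\begin{lemma}\label{Lsine}
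Assume the nonresonant case. Let $I\subset[0,2k)$ be an interval of integers with
one point removed, let $x\in\R$, and suppose that
$\mu=\min_{i\in I}\tn{x+i\alpha}>0$. Then
\begin{equation*}
\prod_{i\in I}|2\sin\pi(x+i\alpha)|\gtrsim_k\mu .
\end{equation*}
\end{lemma}

\begin{proof}
Fix $0<\rho<\frac12$. The function $\ln|2\sin\pi u|+\ln^+(\rho/\tn{u})$ extends
continuously to $\R/\Z$. Its mean is positive, because
$\int_0^1\ln|2\sin\pi u|\,du=0$. By unique ergodicity of the rotation, its sums
over orbit segments are bounded below by a constant. Hence
\begin{equation*}
\sum_{i\in I}\ln|2\sin\pi(x+i\alpha)|\ge-C(\rho,\alpha)-\int_0^\rho\mathcal N(s)\frac{ds}s,
\qquad\mathcal N(s)=\#\{i\in I:\tn{x+i\alpha}\le s\}.
\end{equation*}
By \eqref{cf}, the points $x+i\alpha$, $i\in I$, are $1/(2q_{n+1})$-separated in
$\R/\Z$. Also, $I$ is covered by at most $4k/q$ blocks of $q$ consecutive
integers, and the points in one block are $1/(2q)$-separated. Therefore
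\begin{equation*}
\mathcal N(s)\le4q_{n+1}s+1,\qquad\mathcal N(s)\le\frac{4k}q(4qs+1),
\end{equation*}
and $\mathcal N(s)=0$ for $s<\mu$. Use the first bound for $s\le k/(qq_{n+1})$ and
the second for larger $s$. This gives
\begin{equation*}
\int_0^\rho\mathcal N(s)\frac{ds}s
\le\frac{4k}q+\ln\frac1\mu+16k\rho+\frac{4k}q\ln\frac{qq_{n+1}}k
=\ln\frac1\mu+16k\rho+o(k),
\end{equation*}
where the last step uses $q_{n+1}/k=e^{o(q)}$. Since $\rho$ is arbitrary, the
lemma follows.
\end{proof}

\end{document}
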